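\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Planar Hypohamiltonian $K_2$-Hamiltonian Graphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{125mm}
{\bf Abstract.} Goedgebeur, Renders, Wiener, and Zamfirescu proved that there
are exponentially many non-hamiltonian planar graphs which become hamiltonian
whenever one vertex, or two adjacent vertices, are deleted. We give a short,
self-contained proof of this theorem which needs no computer. It yields at
least $2^{n/38}$ such graphs of order $n$ for every sufficiently large $n$.
\end{minipage}
\end{center}

\section{Introduction}

A graph $G$ is \emph{$K_1$-hamiltonian} if $G-v$ is hamiltonian for every
vertex $v$, and \emph{$K_2$-hamiltonian} if $G-v-w$ is hamiltonian for every
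edge $vw$. It is \emph{hypohamiltonian} if it is $K_1$-hamiltonian but has no
hamiltonian cycle.

Contrary to a conjecture of Gr\"unbaum~\cite{Gr74}, planar hypohamiltonian
graphs exist. The first were found by Thomassen~\cite{Th76}, and examples are
now known for every order from 36 onwards~\cite{D26}. Goedgebeur, Renders,
Wiener, and Zamfirescu~\cite[Theorem~2]{GRWZ} showed that exponentially many
planar hypohamiltonian graphs are also $K_2$-hamiltonian. They first obtain an
infinite family by arranging copies of an 18-vertex graph in a ring, using a
system of axioms for ``cells'', a case analysis, and eighteen path
certificates. For the exponential bound they take a further graph, on 52
vertices, which was found and verified by computer. They chain copies of it by
means of gluing lemmas of Thomassen~\cite{Th78} and Zamfirescu~\cite{Za21},
and distinguish the chains by analysing their 3-cuts. This gives about $2^k$
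graphs of order $47k+5$. Further non-hamiltonian $K_2$-hamiltonian graphs were
constructed in~\cite{GRZ}.

We keep the rings of~\cite{GRWZ} and the gluing operation, and shorten the
argument in three places. Non-hamiltonicity comes from one congruence for
cycles in the dodecahedron and one count of edges. $K_2$-hamiltonicity needs
no certificates of its own, because a cycle missing one vertex can be rerouted
along a pentagon so as to miss two adjacent vertices. Finally, the rings
themselves yield the exponential bound once a subset is recorded in the degrees
around one face, so the 52-vertex graph and the analysis of 3-cuts are not
needed. Apart from elementary facts on plane graphs, the only result we quote
is Whitney's theorem on 3-connected planar graphs.

In Section~\ref{sect:rings} we treat the rings, and in
Section~\ref{sect:growth} we prove the exponential bound. We close with two
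remarks in Section~\ref{sect:last}.

All graphs are finite and simple. We write $\mathcal H$ for the class of
hypohamiltonian $K_2$-hamiltonian graphs. Its members are 3-connected, since
hamiltonian graphs are 2-connected. A vertex of degree 3 is \emph{cubic}, and a
\emph{$vw$-path} is a path with ends $v$ and $w$.

\section{Rings of dodecahedra}
\label{sect:rings}

Let $J$ be the plane graph of Figure~\ref{fig:J}. It consists of the two cycles
\[
1\;2\;3\;4\;5\;6\;7\;8 \qquad\text{and}\qquad
a\;1'\;b\;2'\;4'\;c\;5'\;d\;6'\;8',
\]
the chord $37$, and the six edges $ii'$. We call $a,d$ its \emph{left corners}
and $b,c$ its \emph{right corners}. Adding two vertices $u,w$ and the edges
$ua,ud,uw,wb,wc$ gives the dodecahedron $D$, in which every face is a pentagon.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.5cm,y=0.85cm,
  vx/.style={circle,draw,inner sep=0pt,minimum size=5mm,font=\small}]
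\foreach \n/\x/\y in {a/0/6,b/4/6,c/4/0,d/0/0}
  \node[vx,very thick] (\n) at (\x,\y) {$\n$};
\foreach \n/\x/\y in {1/2/5,2/3/4,3/2.5/3,4/3/2,5/2/1,6/1/2,7/1.5/3,8/1/4}
  \node[vx] (i\n) at (\x,\y) {$\n$};
\foreach \n/\x/\y in {1/2/6,2/4/4,4/4/2,5/2/0,6/0/2,8/0/4}
  \node[vx] (o\n) at (\x,\y) {$\n'$};
\draw (i1)--(i2)--(i3)--(i4)--(i5)--(i6)--(i7)--(i8)--(i1) (i3)--(i7);
\draw (a)--(o1)--(b)--(o2)--(o4)--(c)--(o5)--(d)--(o6)--(o8)--(a);
\foreach \n in {1,2,4,5,6,8} \draw (i\n)--(o\n);
\end{tikzpicture}
\caption{The graph $J$.}
\label{fig:J}
\end{figure}

For $k\ge3$ take copies $J_0,\dots,J_{k-1}$ of $J$, with indices modulo $k$,
and write $x_i$ for the copy of the vertex $x$ in $J_i$. The \emph{ring} $R_k$
arises by setting $b_i=a_{i+1}$ and $c_i=d_{i+1}$ for all $i$. It is a plane
graph on $16k$ vertices in which the cycle
\[
\mathfrak t = a_0\,1'_0\,a_1\,1'_1\dots a_{k-1}\,1'_{k-1}
\]
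bounds a face. These are the rings of~\cite{GRWZ}. They were inspired by
Chv\'atal's flip-flops~\cite{Ch73}, and $J$ goes back to Faulkner and
Younger~\cite{FY74}.

A \emph{cover} of $J$ is a union of disjoint paths, each joining two distinct
corners, which contains all 14 vertices that are not corners. Thus a cover is
either one path, with 15, 16, or 17 edges, or two paths, with 16 edges in
total.

\begin{lemma}\label{lem:cover}
A cover with $16$ edges consists of an $ab$-path and a $dc$-path. A cover with
$17$ edges is a path from a left corner to a right corner.
\end{lemma}

\begin{proof}
We use Grinberg's face count~\cite{Gr68} in the following form.
\begin{center}
$(*)$\quad If $\mathfrak c$ is a cycle of length $\ell$ in $D$ and
$D-V(\mathfrak c)$ is connected, then $\ell\equiv2\pmod 3$.
\end{center}
Indeed, one side of $\mathfrak c$ contains no vertex. If it contains $j$
chords, then it consists of $j+1$ pentagons, so $5(j+1)=\ell+2j$.

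Suppose that the cover is one path. If it runs from left to right and has 16
edges, closing it through $uw$ gives a 19-cycle of $D$. Otherwise, by symmetry,
we need only exclude a $bc$-path with 16 or 17 edges. Closing such a path
through $w$ gives an 18-cycle which misses $u$ and a neighbour of $u$, or a
19-cycle. All these cycles contradict~$(*)$.

Suppose that the cover is two paths. They cannot be an $ac$-path and a
$bd$-path, since $a,b,c,d$ lie on the outer face in this order. An $ad$-path
and a $bc$-path would close, through $u$ and $w$ respectively, to two disjoint
cycles spanning $D$. Then $(*)$ would give $20\equiv2+2\pmod3$, which is false.
\end{proof}

\begin{theorem}\label{thm:ring}
If $k\ge3$ is odd, then $R_k\in\mathcal H$.
\end{theorem}

\begin{proof}
Assume that $R_k$ has a hamiltonian cycle $\mathfrak h$. Its $16k$ edges split
into $k$ covers, one in each $J_i$. If all of these have 16 edges, then by
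Lemma~\ref{lem:cover} they form two disjoint cycles, which is absurd. So some
cover has 17 edges, and is therefore a single path from left to right.

If the cover of $J_i$ is such a path, then the cover of $J_{i+1}$ has exactly
one end on the left, so it is such a path too. Hence every cover is a single
path, and by Lemma~\ref{lem:cover} it has 15 or 17 edges. But $16k$ is not a
sum of $k$ odd numbers. Thus $R_k$ is non-hamiltonian.

\medskip
We turn to the deletion of vertices. The horizontal and vertical reflections of
$J_0$ extend to automorphisms of $R_k$, and the ring can be rotated. So it
suffices to treat one vertex and one edge of $J_0$ from each orbit under the
reflections. There are six orbits of vertices and eight orbits of edges,
represented by
\[
a,\ 5',\ 6',\ 3,\ 8,\ 5
\qquad\text{and}\qquad
5'5,\ 78,\ 4'2',\ 18,\ 66',\ a1',\ c4',\ 37 .
\]
For each of these six vertices $v$, Table~\ref{tab:paths} gives a path
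$\mathfrak q_v$ in $J-v$. The brackets may be ignored for the moment.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|c}
 & \text{Vertex sequence} & \text{Vertices of $J$ missed}\\ \hline
\mathfrak q_a &
 d\;5'\;5\;6\;6'\;8'\;8\;7\;3\;4\;4'\;2'\;2\;1\;1'\;b & a,\ c\\
\mathfrak q_{5'} &
 d\;6'\;6\;5\;4\;3\;7\;8\;8'\;a\;1'\;1\;2\;2'\;4'\;c & 5',\ b\\
\mathfrak q_{6'} &
 d\;[5'\;5]\;6\;[7\;8]\;8'\;a\;1'\;1\;2\;3\;4\;4'\;2'\;b & 6',\ c\\
\mathfrak q_3 &
 d\;5'\;5\;4\;[4'\;2']\;2\;[1\;8]\;7\;6\;6'\;8'\;a\;1'\;b & 3,\ c\\
\mathfrak q_8 &
 d\;5'\;5\;4\;3\;7\;[6\;6']\;8'\;[a\;1']\;1\;2\;2'\;4'\;c & 8,\ b\\
\mathfrak q_5 &
 d\;5'\;[c\;4']\;4\;[3\;7]\;6\;6'\;8'\;8\;1\;2\;2'\;b\;1'\;a & 5\\ \hline
\mathfrak p_a &
 a\;1'\;1\;2\;3\;4\;5\;6\;7\;8\;8'\;6'\;d\;5'\;c\;4'\;2'\;b & \text{none}\\
\mathfrak p_d &
 d\;6'\;8'\;a\;1'\;1\;8\;7\;6\;5\;5'\;c\;4'\;4\;3\;2\;2'\;b & \text{none}\\
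\mathfrak s &
 a\;1'\;1\;2\;2'\;4'\;4\;3\;7\;8\;8'\;6'\;6\;5\;5'\;c & b,\ d\\
\mathfrak u &
 a\;1'\;1\;2\;2'\;b\ \text{ and }\
 d\;5'\;5\;6\;6'\;8'\;8\;7\;3\;4\;4'\;c & \text{none}
\end{array}
\]
\caption{Paths for $J_0$ (top) and for the other copies of $J$ (bottom).}
\label{tab:paths}
\end{table}

Place $\mathfrak q_v$ in $J_0$. If $v\ne5$, it runs from $d_0$ to one of
$a_1,d_1$ and misses the other. Continue with $\mathfrak p_a$ or
$\mathfrak p_d$, accordingly, in $J_1$, and then with
$\mathfrak s,\mathfrak p_d,\mathfrak s,\dots,\mathfrak p_d,\mathfrak s$ in
$J_2,\dots,J_{k-1}$. This is possible as $k$ is odd, and it leads back to
$c_{k-1}=d_0$. If $v=5$, use in $J_1$ the path $\mathfrak s$ with its first
vertex $a$ replaced by $b$, and use $\mathfrak u$ in each of
$J_2,\dots,J_{k-1}$. In both cases we obtain a hamiltonian cycle of $R_k-v$.

Each bracketed pair $[x\;y]$ in $\mathfrak q_v$ stands between two neighbours
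of $v$. Replacing the pair by $v$ therefore turns this cycle into a hamiltonian
cycle of $R_k-x-y$. The bracketed pairs are exactly the eight edges listed
above, so the proof is complete.
\end{proof}

\section{Exponential growth}
\label{sect:growth}

Let $G_1$ and $G_2$ be disjoint graphs, and let $v_i$ be a cubic vertex of
$G_i$ whose neighbours are pairwise non-adjacent. To \emph{glue} $G_1$ and
$G_2$ at $v_1$ and $v_2$ is to delete these two vertices and to identify the
three neighbours of $v_1$ bijectively with those of $v_2$. The next lemma is a
special case of results of Thomassen~\cite{Th78} and Zamfirescu~\cite{Za21}.
We include its proof.

\begin{lemma}\label{lem:glue}
If $G$ is obtained by gluing $G_1,G_2\in\mathcal H$, then $G\in\mathcal H$.
\end{lemma}

\begin{proof}
Put $F_i=G_i-v_i$, and let $X$ be the set of the three identified vertices. A
hamiltonian cycle of $G$ would be divided by $X$ into three paths, say two in
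$F_1$ and one in $F_2$. The former two make up a hamiltonian path of $F_1$ with
both ends in $X$. It closes through $v_1$ to a hamiltonian cycle of $G_1$, a
contradiction.

Now let $S$ consist of one vertex or two adjacent vertices of $G$, say of
$F_1$. A hamiltonian cycle of $G_1-S$ contains a path $yv_1z$, where
$X=\{x,y,z\}$. A hamiltonian cycle of $G_2-x$ must contain $yv_2z$. With $v_1$
and $v_2$ removed, these two cycles together form a hamiltonian cycle of $G-S$.
\end{proof}

We recall Whitney's theorem~\cite{Wh32}: every isomorphism between 3-connected
plane graphs maps facial cycles to facial cycles.

\begin{theorem}\label{thm:main}
For every sufficiently large $n$ there are at least $2^{n/38}$ pairwise
non-isomorphic planar hypohamiltonian $K_2$-hamiltonian graphs of order $n$.
\end{theorem}

\begin{proof}
Choose an odd $r\in\{1,\dots,149\}$ with $16r\equiv n\pmod{75}$, and put
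$m=(n-16r)/75$ and $k=2m+r$. Then $k$ is odd, $n=16k+43m$, and $m>n/75-32$.

Let $A$ be an $m$-element subset of $\{0,\dots,k-1\}$. For each $i\in A$, glue
a new copy of $R_3$, at its vertex $1_0$, to $R_k$ at the vertex $1_i$. These
operations do not interfere with each other, as the vertices $1_i$ have
disjoint closed neighbourhoods. Each adds $48-5=43$ vertices. So the resulting
graph $G_A$ has order $n$, and $G_A\in\mathcal H$ by Theorem~\ref{thm:ring} and
Lemma~\ref{lem:glue}.

Draw each copy of $R_3-1_0$ in a disc with the three neighbours of $1_0$ on its
boundary, and put this disc in the place of $1_i$ and its three edges. Then
$G_A$ is a plane graph in which $\mathfrak t$ still bounds a face. The vertex
$1'_i$ has degree 4 if $i\in A$, and degree 3 otherwise. Hence the sequence of
degrees along $\mathfrak t$, read from $a_0$ towards $1'_0$, determines $A$.

In a 3-connected plane graph $G$ of order $n$ there are $4|E(G)|<12n$ ways to
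choose a facial cycle, a first vertex on it, and a direction. By Whitney's
theorem, $G$ is therefore isomorphic to $G_A$ for fewer than $12n$ sets $A$. So
the number of isomorphism classes is at least
\[
\frac1{12n}\binom km\ \ge\ \frac1{12n}\binom{2m}m\ \ge\ \frac{4^m}{12n^2}
\ \ge\ \frac{2^{2n/75-64}}{12n^2}.
\]
Since $2/75>1/38$, this exceeds $2^{n/38}$ for large $n$.
\end{proof}

\section{Concluding remarks}
\label{sect:last}

\noindent\textbf{1. Other cells.} In~\cite[Theorem~1]{GRWZ} the ring is formed
from arbitrary $K_1$-cells or $K_2$-cells. We did not need this generality, but
the proof of Theorem~\ref{thm:ring} covers it. For a cell of order $n_i$,
Properties~1.2, 1.4, and~1.5 of that paper say that Lemma~\ref{lem:cover} holds
with $n_i-2$ and $n_i-1$ in place of 16 and 17. The ring has $\sum_i(n_i-2)$
vertices, so a hamiltonian cycle would express 0 as a sum of $k$ terms $\pm1$.
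Properties~1.1, 1.3, and~1.6 supply the analogues of
$\mathfrak p_a,\mathfrak p_d,\mathfrak s,\mathfrak u$ and of all their
variants. For each required deletion the axioms then give, up to reflection,
either a path of one of the two kinds which we extended above, or two paths
pairing the corners as $ad,bc$ or as $ac,bd$. Such a pair is completed by using
$\mathfrak u$ in all other cells.

\smallskip

\noindent\textbf{2. The paths.} Most rows of Table~\ref{tab:paths} were
obtained from drawings in the appendix of~\cite{GRWZ}, by reflections and by
the exchange along a pentagon which ends the proof of Theorem~\ref{thm:ring}.
Similar exchanges along triangles and 4-cycles are used in~\cite{GRZ} to
exclude configurations from non-hamiltonian $K_2$-hamiltonian graphs.

\begin{thebibliography}{99}

\bibitem{Ch73} V.~Chv\'atal. Flip-flops in hypohamiltonian graphs.
\emph{Canad. Math. Bull.} \textbf{16} (1973) 33--41.

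\bibitem{D26} S.~Durias, S.~Guerrero, B.~Jaiyen, D.~Kaplan, A.~Lapine,
C.~Peralta, and A.~Shrivastav. Local modifications in planar hypohamiltonian
graphs. arXiv:2610.21210.

\bibitem{FY74} G.~B. Faulkner and D.~H. Younger. Non-Hamiltonian cubic planar
maps. \emph{Discrete Math.} \textbf{7} (1974) 67--74.

\bibitem{GRWZ} J.~Goedgebeur, J.~Renders, G.~Wiener, and C.~T. Zamfirescu.
$K_2$-Hamiltonian graphs: II. arXiv:2311.05262.

\bibitem{GRZ} J.~Goedgebeur, J.~Renders, and C.~T. Zamfirescu. Generation and
new infinite families of $K_2$-hypohamiltonian graphs. arXiv:2311.10593.

\bibitem{Gr68} E.~J. Grinberg. Plane homogeneous graphs of degree three without
Hamiltonian circuits (in Russian). \emph{Latvian Math. Yearbook} \textbf{4}
(1968) 51--58.

\bibitem{Gr74} B.~Gr\"unbaum. Vertices missed by longest paths or circuits.
\emph{J. Combin. Theory Ser.~A} \textbf{17} (1974) 31--38.

\bibitem{Th76} C.~Thomassen. Planar and infinite hypohamiltonian and
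hypotraceable graphs. \emph{Discrete Math.} \textbf{14} (1976) 377--389.

\bibitem{Th78} C.~Thomassen. Hypohamiltonian graphs and digraphs. In:
\emph{Theory and Applications of Graphs}, Lecture Notes in Math. \textbf{642},
Springer (1978) 557--571.

\bibitem{Wh32} H.~Whitney. Congruent graphs and the connectivity of graphs.
\emph{Amer. J. Math.} \textbf{54} (1932) 150--168.

\bibitem{Za21} C.~T. Zamfirescu. $K_2$-Hamiltonian graphs: I.
\emph{SIAM J. Discrete Math.} \textbf{35} (2021) 1706--1728.

\end{thebibliography}

\end{document}
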